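\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathcal{H}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{A short solution of the Dirichlet problem\\ for CMC graphs in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We give a short proof of the theorem of Al\'\i as, Dajczer and Rosenberg on constant mean curvature graphs with continuous boundary values in the Heisenberg space $\He=\He(\tau)$. All the a priori estimates come from the maximum principle for one linear operator. The method also covers the borderline case that they left open.
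\end{quote}

\section{Introduction}

Al\'\i as, Dajczer and Rosenberg \cite{adr} solved the Dirichlet problem for graphs of constant mean curvature $H$ in $\He$ over plane domains with boundary curvature $k>2H$. They used a least area disk for $H=0$. For $H>0$ they used cones as barriers and a long computation for the global gradient estimate. That estimate concerns solutions which are $C^1$ up to the boundary, so merely continuous data call for an interior estimate as well.

Later proofs, in more general settings, build barriers from the distance to the boundary; see Dajczer and de Lira \cite{dl} and Giovannardi, Pinamonti, Pozuelo and Verzellesi \cite{gppv}. Maximum principles for the gradient appear in \cite{chy} and \cite{gppv}. The interior estimates in \cite{dl} and in Pozuelo and Verzellesi \cite{pv} combine the Jacobi operator of the graph with the method of Korevaar \cite{ko}. For the passage to continuous data in warped products, see \cite{dlr}.

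Our proof rests on one observation, Lemma \ref{angle}: the angle function of the graph is a supersolution of a linear equation with no term of order zero. This takes a few lines of calculus. It shows at once that the graph is steepest at the boundary, and one comparison with Korevaar's cutoff $e^{Kf}-1$ turns it into the interior estimate. The height and the boundary gradient are bounded together by a paraboloid over an enclosing disk, in the spirit of the enclosing sphere barriers of \cite{se} and \cite[\S14.2]{gt}. We need no Plateau problem, cones, distance function, Jacobi operator or curvature tensor, and $H=0$ is not a separate case. The sliding argument for uniqueness is that of \cite{adr}.

\section{Preliminaries}

\subsection{The Heisenberg space}

The space $\He=\He(\tau)$ is $\R^3$ with the metric $dx^2+dy^2+(\tau(y\,dx-x\,dy)+dz)^2$, for which the fields
$$
E_1=\partial_x-\tau y\partial_z,\qquad E_2=\partial_y+\tau x\partial_z,\qquad E_3=\partial_z
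$$
are orthonormal. The volume element is $dx\,dy\,dz$. Hence a unit field $N=\sum N_iE_i$ with coefficients independent of $z$ has divergence $\partial_xN_1+\partial_yN_2$, and a surface orthogonal to $N$ has mean curvature $-\frac12(\partial_xN_1+\partial_yN_2)$ with respect to $N$. From now on $D$, $\dive$ and $\ip{\cdot}{\cdot}$ refer to the Euclidean plane.

\subsection{Graphs}

Let $\Omega\subset\R^2$ be a bounded domain with $C^3$ boundary $\Gamma$, and let $\Sigma(u)$ denote the graph $z=u(p)$, $p=(x,y)\in\bar\Omega$. With the skew-symmetric linear map $J(x,y)=\tau(y,-x)$, set
$$
Z=Du+Jp,\quad W=\sqrt{1+|Z|^2},\quad \nu=1/W,\quad n=Z/W,\quad a=I-n\otimes n.
$$
We call $\nu$ the angle function. Note that $|n|<1$ and that the symmetric matrix $a$ has eigenvalues $1$ and $\nu^2$. The derivatives along a vector $e$ are
\begin{equation}\label{der}
D_eZ=(D^2u+J)e,\qquad D_eW=\ip{n}{D_eZ},\qquad D_en=\nu\,a\,D_eZ .
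\end{equation}
The downward unit normal of $\Sigma(u)$ is $n_1E_1+n_2E_2-\nu E_3$, and $\dive n=\nu\tr(aD^2u)$ because $\tr(aJ)=0$. So the graph has constant mean curvature $H\ge0$ for this normal exactly when $\dive n=-2H$, that is,
\begin{equation}\label{pde}
Q_H(u):=\tr(aD^2u)+2HW=0.
\end{equation}

To a solution $u$ we attach the linear operator
$$
Lf=\tr(aD^2f)+2H\ip{n}{Df}.
$$
It obeys the chain rule $L\psi(f)=\psi'(f)Lf+\psi''(f)\ip{aDf}{Df}$. Since $\ip{n}{Z}=W-\nu$, equation (\ref{pde}) gives $Lu=-2H(\nu+\ip{n}{Jp})$, which is bounded independently of $u$. Therefore, if $v\in C^2(\bar\Omega)$ and $f=\pm(u-v)$, then
\begin{equation}\label{bdd}
|Lf|\le C\qquad\mbox{and}\qquad \big||Df|-W\big|\le C,
\end{equation}
where $C>0$ depends only on $\Omega$, $\tau$ and upper bounds for $H$ and $|Dv|+|D^2v|$.

We use three general facts from elliptic theory.

\begin{itemize}
\item[(A)] {\it Maximum principle} \cite[Theorem 3.5]{gt}. Let $\mathcal L$ be a linear elliptic operator on a domain, with continuous coefficients and no term of order zero. If $\mathcal Lf\ge0$ and $f$ attains its maximum in the domain, then $f$ is constant. The difference of two solutions of (\ref{pde}) satisfies $\mathcal Lf=0$ for such an operator \cite[\S10.1]{gt}.

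\item[(B)] {\it Leray--Schauder method} \cite[Theorem 13.8]{gt}. Let $\varphi\in C^\infty(\R^2)$. If the solutions $u\in C^2(\bar\Omega)$ of the problems
\begin{equation}\label{dir}
Q_{tH}(u)=0,\qquad u|_\Gamma=t\varphi,\qquad 0\le t\le1,
\end{equation}
form a bounded set in $C^1(\bar\Omega)$, then there is such a solution for $t=1$.

\item[(C)] {\it Interior regularity} \cite[Theorems 13.6, 6.2 and 6.17]{gt}. Every $C^2$ solution of (\ref{pde}) is smooth in $\Omega$. A uniform limit of solutions whose gradients are uniformly bounded on each compact subset of $\Omega$ is a solution.
\end{itemize}

\subsection{Cylinders and disks}

Suppose that $\Gamma$ has curvature $k>0$ for the inner normal, so that $\Omega$ is convex. By the formula of Section 2.1, the cylinder $\Gamma\times\R$ has inward mean curvature $k/2$.

Let $R=1/\min k$. By a theorem of Blaschke \cite{bl}, each $q\in\Gamma$ lies on a circle of radius $R$ that encloses $\Omega$. To see this, let $\gamma(\theta)$ be the point of $\Gamma$ whose outer unit normal $e(\theta)$ makes the angle $\theta\in[-\pi,\pi]$ with the one at $q$. Put $c=q-Re(0)$. Since $\gamma'=e'/k$, every $p\in\bar\Omega$ satisfies, for all $\theta$,
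$$
\ip{p-c}{e(\theta)}\le\ip{\gamma(\theta)-c}{e(\theta)}
=R\cos\theta+\int_0^\theta\frac{\sin(\theta-s)}{k(s)}\,ds\le R,
$$
and hence $|p-c|\le R$.

Thus the paraboloid $\rho_q(p)=R^2-|p-c|^2$ is nonnegative on $\bar\Omega$, vanishes at $q$, and has $|D\rho_q|\le2R$. As $\tr a\ge1$, for any solution of (\ref{pde}) we have
\begin{equation}\label{par}
L\rho_q=-2\tr a-4H\ip{n}{p-c}\le-2(1-2HR)\quad\mbox{in }\Omega.
\end{equation}

\section{The main result}

The following is Theorem 1 of \cite{adr}.

\begin{theorem}\label{main}
Suppose that the bounded domain $\Omega\subset\R^2$ has $C^3$ boundary $\Gamma$ with inward curvature $k$, and that the constant $H$ satisfies $0\le 2H<k$. Then every $\varphi\in C^0(\Gamma)$ extends to a function $u\in C^\infty(\Omega)\cap C^0(\bar\Omega)$ whose graph has constant mean curvature $H$ in $\He$.

Furthermore, $\Sigma(u)$ is the only compact connected embedded surface $M\subset\bar\Omega\times\R$ with boundary $\partial\Sigma(u)$, constant mean curvature $H$, and mean curvature vector pointing down.
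\end{theorem}

As in \cite{adr}, pointing down means pointing into the lower of the two regions into which $M$ divides the solid cylinder. For $H=0$ this is no restriction.

\medskip
\proof Assume first that $\varphi\in C^\infty(\R^2)$. Let $u\in C^2(\bar\Omega)$ solve (\ref{dir}) for some $t$, and form $L$ with $tH$ in place of $H$. The functions $f=\pm(u-t\varphi)$ vanish on $\Gamma$ and satisfy (\ref{bdd}) with $C$ independent of $u$ and $t$. Since $2HR<1$, we may set $\lambda=C/(2-4HR)$. Then $L(f-\lambda\rho_q)\ge0$ by (\ref{par}), and (A) gives
$$
|u-t\varphi|\le\lambda\rho_q\quad\mbox{in }\bar\Omega,\quad\mbox{for every }q\in\Gamma.
$$
This bounds the height. Both sides vanish at $q$, so it also gives $|D(u-t\varphi)|\le2\lambda R$ on $\Gamma$. The next lemma carries the gradient bound to all of $\Omega$.

\begin{lemma}\label{angle}
The angle function of any solution of (\ref{pde}) satisfies
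\begin{equation}\label{key}
L\nu\le6\nu\ip{Jn}{D\nu}.
\end{equation}
In particular, if $u\in C^1(\bar\Omega)$ then $\max_{\bar\Omega}W=\max_\Gamma W$.
\end{lemma}

\proof By (\ref{der}) we have $DW=(D^2u-J)n$, and therefore
$$
D^2u\,n=DW+Jn,\qquad D_nn=\nu\,a(DW+2Jn).
$$
Also by (\ref{der}), $W_{ij}=D_nu_{ij}+\nu\ip{aD_iZ}{D_jZ}$. The last terms form a positive semidefinite matrix, so $\tr(aD^2W)\ge\tr(aD_nD^2u)$. Differentiating (\ref{pde}) along $n$ gives
$$
\tr(aD_nD^2u)+2H\ip{n}{DW}=2\ip{D_nn}{D^2u\,n}.
$$
Since $Jn$ is orthogonal to $n$, we have $aJn=Jn$. Hence
$$
LW\ge2\nu\ip{a(DW+2Jn)}{DW+Jn}\ge2\nu\ip{aDW}{DW}+6\nu\ip{Jn}{DW}.
$$
This is (\ref{key}), because $L\nu=-\nu^2LW+2\nu^3\ip{aDW}{DW}$ and $D\nu=-\nu^2DW$. For the last statement, apply (A) to $-\nu$ and the operator $L-6\nu\ip{Jn}{D\,\cdot\,}$. \qed

The solutions of (\ref{dir}) are thus bounded in $C^1(\bar\Omega)$, and (B) solves the problem for smooth $\varphi$. For continuous data we use (\ref{key}) once more.

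\begin{lemma}\label{interior}
Let $u$ solve (\ref{pde}) in $\Omega$ with $|u|\le m$, and let $B\subset\Omega$ be a closed disk with center $p_0$ and radius $r$. Then $W(p_0)$ is bounded in terms of $\Omega$, $\tau$, $H$, $m$ and $r$.
\end{lemma}

\proof The function
$$
f=u-u(p_0)+1-(2m+1)|p-p_0|^2/r^2
$$
equals $1$ at $p_0$, is nonpositive on $\partial B$, and is at most $2m+1$. It satisfies (\ref{bdd}) with $C$ depending only on the listed quantities. Put
$$
K=4C+36|\tau|+1,\qquad \epsilon=\frac{e^{-K(2m+1)}}{2C},\qquad \eta=\epsilon(e^{Kf}-1).
$$
It suffices to show that $\nu\ge\eta$ in $B$, for then $\nu(p_0)\ge\epsilon(e^K-1)$.

If this fails, $\nu-\eta$ has a negative minimum at an interior point of $B$. There $\nu<\eta<1/(2C)$, so $\frac12\le\nu|Df|\le\frac32$ by (\ref{bdd}). In particular, $\ip{aDf}{Df}\ge\nu^2|Df|^2\ge\frac14$. At the same point $L\eta\le L\nu$ and $D\nu=D\eta=\mu Df$, where $\mu=\epsilon Ke^{Kf}$. The chain rule and (\ref{key}) give
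$$
\mu\,(K/4-C)\le L\eta\le L\nu\le6|\tau|\,\mu\,\nu|Df|\le9|\tau|\,\mu,
$$
which contradicts the choice of $K$. \qed

Given $\varphi\in C^0(\Gamma)$, take polynomials $\varphi_j$ converging uniformly to $\varphi$ on $\Gamma$, and let $u_j$ be the corresponding solutions. By (A) we have $|u_i-u_j|\le\max_\Gamma|\varphi_i-\varphi_j|$. So the $u_j$ converge uniformly on $\bar\Omega$ to a continuous function $u$ with $u|_\Gamma=\varphi$. By Lemma \ref{interior} and (C), $u$ is a smooth solution of (\ref{pde}) in $\Omega$. This proves existence.

Now let $M$ be as in the statement. No interior point of $M$ lies on $\Gamma\times\R$, since at such a point $M$ would touch the cylinder from inside and have mean curvature at least $k/2>H$.

The function $z-u$ vanishes on $\partial M$. Suppose that its maximum or its minimum on $M$ is a number $h\ne0$, and let $P$ be any point where this value is attained. Then $P$ is interior and $M$ is tangent to $\Sigma(u+h)$ at $P$, so near $P$ it is the graph of a function $w$. The open vertical ray from $P$, upward for a maximum and downward for a minimum, misses $M$. In both cases the lower region lies beneath the graph of $w$, and so $Q_H(w)=0$. By (A), $w=u+h$ near $P$. The set where $z-u=h$ is therefore open and closed in $M$. It is nonempty and misses $\partial M$, which is impossible because $M$ is connected.

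Hence $M\subset\Sigma(u)$. The interior of $M$ is then open and closed in the graph of $u$ over $\Omega$, and so $M=\Sigma(u)$. \qed

\section{A further result}

It is asked in \cite{adr} whether equality may be allowed in the condition $2H<k$. Existence is proved there for $\varphi=0$ and $H>|\tau|/\sqrt3$. It follows from \cite{dl} for $C^{2,\alpha}$ data under a Ricci curvature assumption, which in $\He$ reads $k\ge2|\tau|$. The operator $L$ shows that none of these restrictions is needed.

\begin{theorem}\label{second}
Both conclusions of Theorem \ref{main} hold if $k>0$ and $0\le2H\le k$.
\end{theorem}

Now $2HR\le1$, and (\ref{par}) only says that $L\rho_q\le0$. We make up for this with an exponential, which amounts to using the classical logarithmic barrier of \cite[Chapter 14]{gt}.

\begin{proposition}\label{bound}
Let $2HR\le1$ and $\varphi\in C^\infty(\R^2)$. If $u\in C^2(\bar\Omega)$ solves (\ref{pde}) with $u|_\Gamma=\varphi$ and $|u-\varphi|\le m$, then $\max_\Gamma|Du|$ is bounded in terms of $\Omega$, $\tau$, $m$ and an upper bound for $|\varphi|_{C^2(\bar\Omega)}$.
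\end{proposition}

\proof Let $f=\pm(u-\varphi)$, take $C$ from (\ref{bdd}), and put
$$
K=4C+1,\qquad A=e^{Km}\max\{2/R^2,\,KC/R\}.
$$
Fix $q\in\Gamma$ and suppose that $e^{Kf}-1-A\rho_q$ has a positive maximum, necessarily at an interior point. There $\rho_q<e^{Km}/A\le R^2/2$, so $|D\rho_q|\ge R$. From $Ke^{Kf}Df=A\,D\rho_q$ we get $|Df|\ge C$, and then $\nu|Df|\ge\frac12$ by (\ref{bdd}). Thus
$$
L(e^{Kf}-1-A\rho_q)\ge Ke^{Kf}(K/4-C)>0,
$$
which cannot happen at a maximum. So $Kf\le e^{Kf}-1\le A\rho_q$ for both signs, and $|D(u-\varphi)(q)|\le2AR/K$. \qed

\noindent{\it Proof of Theorem \ref{second}:} To bound the height we compare with a cap of a rotational $H$-sphere (see \cite{fmp}). Let $c$ be the center of an enclosing disk of radius $R$, and set
$$
\omega(s)=\sqrt{\frac{1+\tau^2s^2}{1-H^2s^2}},\qquad
w_H(p)=-\ip{Jc}{p}-H\int_0^{|p-c|}s\,\omega(s)\,ds.
$$
As $HR\le\frac12$, the function $w_H$ is smooth on $\bar\Omega$ and bounded in terms of $\Omega$ and $\tau$. For its graph, with $\omega=\omega(|p-c|)$, we find
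$$
Z=J(p-c)-H\omega\,(p-c),\qquad W=\omega,\qquad n=\omega^{-1}J(p-c)-H(p-c).
$$
So $\dive n=-2H$, and $w_H$ solves (\ref{pde}). By (A), any solution of (\ref{dir}) satisfies $|u-w_{tH}|\le\max_\Gamma|t\varphi-w_{tH}|$. Proposition \ref{bound} and Lemma \ref{angle} then give the $C^1$ bound required in (B). The passage to continuous data is unchanged.

In the proof of uniqueness, the strict inequality served only to keep the interior of $M$ away from $\Gamma\times\R$. Since $H\le k/2$, the tangency principle shows that $M$ coincides with the cylinder near any interior point of contact. If there were such a point, $M$ would lie in the cylinder by connectedness. Its interior would then be open and closed in $(\Gamma\times\R)\setminus\partial M$. Both components of this set are unbounded, contradicting the compactness of $M$. \qed

\end{document}
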